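\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Spontaneous periodic orbits in the Taylor-Green flow:\\
an existence proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Navier-Stokes equations on the three-torus with the
time-independent Taylor-Green forcing have a nonstationary periodic solution for
every viscosity $1/\sqrt{45}<\nu\le 0.286$. Van den Berg, Breden, Lessard and van
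Veen obtained such solutions for $\nu=0.265$ and $\nu=0.286$ by a computer-assisted
proof. Our argument needs no computer. It is one application of Schauder's theorem,
supported by a bound on the mean rotation of the lowest Fourier modes and by a test
function with three terms. It recovers the existence and the symmetries of periodic
orbits at their viscosities. It does not recover their bounds on the distance to a
stored numerical solution.
\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Navier-Stokes equations $\cdot$ periodic orbits $\cdot$ Taylor-Green forcing
$\cdot$ invariant cones $\cdot$ Schauder's theorem}\\[2mm]
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 35Q30 $\cdot$ 35B10 $\cdot$ 35B06 $\cdot$ 47H10 $\cdot$ 76D05}
\end{center}

\section{Introduction}\label{s:intro}

An incompressible fluid of viscosity $\nu$ on the torus
$\T^3=(\R/2\pi\mathbb{Z})^3$, driven by a force $f$, has a velocity $u$ and a
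pressure $p$ that obey
\begin{equation}\label{e:NS}
\left\{\begin{aligned}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p&=f,\\
\nabla\cdot u&=0.
\end{aligned}\right.
\end{equation}
The periodic response of a very viscous fluid to a periodic force has been
understood since Serrin \cite{Serrin}. A periodic motion under a \emph{steady} force
is called spontaneous. It is harder to construct, because it has to come from the
nonlinearity and its period is not known in advance.

The classical route is Hopf bifurcation \cite{JS}, which gives small orbits near a
critical viscosity once some spectral conditions are verified. Chen and Price
\cite{CP96,CP99} studied these conditions for Kolmogorov flows, using continued
fractions. Arioli and Koch \cite{AK} proved a Hopf bifurcation on a square with the
help of a computer, and Chen \cite{Chen} obtained a conditional result for square
arrays of eddies. At a prescribed viscosity, the results we know of rely on validated
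numerics. This includes Cadiot's recent construction of a periodic orbit with a
transverse homoclinic connection in a Kolmogorov flow \cite{Cadiot}.

The work closest to ours is that of van den Berg, Breden, Lessard and van Veen
\cite{BBLV}, on the Taylor-Green forcing
\begin{equation}\label{e:TG}
f(x)=(2\sin x_1\cos x_2,\ -2\cos x_1\sin x_2,\ 0).
\end{equation}
Their main result \cite[Theorem 1.1]{BBLV} has two parts.
\begin{itemize}
\item[(a)] For $\nu=0.265$, equations \eqref{e:NS}--\eqref{e:TG} have a spontaneous
periodic solution.
\item[(b)] This solution is close to the numerical one in the file
\texttt{dataorbit2.mat}. The frequencies differ by at most $2.2491\cdot10^{-6}$.
After a dilation of time, the velocities and the pressures differ in $C^0$ by at
most $2.2491\cdot10^{-6}$ and $5.6486\cdot10^{-5}$.
\end{itemize}
Their proof is a Newton-Kantorovich argument in space-time Fourier series, and its
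verification took 95 CPU days and 110 GB of memory. They also treat $\nu=0.286$. In
this paper we prove part (a) by hand, for an interval containing both viscosities.

\begin{theorem}\label{t:main}
Let $1/\sqrt{45}<\nu\le0.286$. Then \eqref{e:NS} with the forcing \eqref{e:TG} has a
smooth, real, nonstationary solution $(u,p)$ that is periodic in time. Its minimal
period $2\pi/\Omega$ satisfies
\[
0<\frac{45\nu^3}{2}-\frac1{90\nu}\le\Omega\le\frac4{5\nu}.
\]
The solution does not depend on $x_3$, it has $u_3=0$, and its vorticity
$\omega=\partial_1u_2-\partial_2u_1$ satisfies
\begin{equation}\label{e:sym}
\begin{aligned}
\omega(x_1,x_2,t)&=\omega(-x_1,-x_2,t)=-\omega(\pi-x_1,x_2+\pi,t)\\
&=-\omega\bigl(x_2+\pi,x_1,t+\tfrac{\pi}{2\Omega}\bigr).
\end{aligned}
\end{equation}
\end{theorem}

The relations \eqref{e:sym} generate the group of order 16 found in
\cite[Section 5.2]{BBLV}. We take this symmetry class from that paper, but we use
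none of its lemmas or computations.

\begin{remark}[What is not proved]\label{r:scope}
Theorem \ref{t:main} falls short of the full statement of \cite[Theorem 1.1]{BBLV},
because we do not prove part \textup{(b)}. That part is an assertion about the
numbers in a data file, so any proof of it must compute with those numbers, and we
have not done so. Nor do we prove that our orbit is locally unique, or that it is the
one enclosed in \cite{BBLV}. For $\nu=0.265$ our bounds on the frequency give only
$0.37<\Omega<3.02$.
\end{remark}

Our strategy rests on the fact that the force lies in a single eigenspace of the
Laplacian. It therefore cancels from a combination of the energy and enstrophy
balances, and this produces a forward invariant cone. In the class \eqref{e:sym} the
only modes below the forced one are $\cos x_1$ and $\cos x_2$, and inside the cone
they dominate the higher modes. Their two amplitudes form a complex number $z\ne0$,
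which the Taylor-Green vortices turn around the origin. We look for a trajectory that
returns to a symmetric copy of its starting point after a quarter turn of $z$.
Schauder's theorem provides one if two things can be ruled out: that the rotation
stalls, and that the trajectory collapses onto the equilibrium. The first is excluded
by averaging the balance laws, and the second by an explicit test function.

Several ingredients have earlier sources. The combined balance law is due to
Marchioro \cite{Marchioro} for the lowest eigenspace, and appears for a general one
in Constantin, Foias and Manley \cite{CFM}. The invariance of the cone is in Tran and
Shepherd \cite{TS}. Finding periodic orbits as fixed points in a cone with a
repelling vertex is a standard idea for delay equations \cite{Browder,Nussbaum}; see
also \cite{FWW} for cones of rank two. The use of mean rotation in place of a
transverse section goes back to Schwartzman \cite{Schwartzman}. The complex symmetry
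reduction of the linearized problem in Section \ref{s:linear} is used in \cite{Chen}
and by Cao-Labora, Colombo, Dolce and Ventura \cite{CCDV}. The latter prove, with
computer assistance, that the Taylor-Green vortex is unstable for zero and for small
viscosity. Our test function inequality is modelled on the variational principles of
Cherkaev and Gibiansky \cite{CG}.

Section \ref{s:setup} sets up the fixed point problem and reduces existence to two
hypotheses (Theorem \ref{t:fixed}). Section \ref{s:estimates} verifies them, and
Section \ref{s:application} deduces Theorem \ref{t:main}. The Appendix contains the
routine facts about the initial value problem.

\section{The fixed point approach}\label{s:setup}

We first write the equation in the symmetry class (Section \ref{s:vorticity}) and
separate the size of a perturbation from its shape (Section \ref{s:rescaled}). We
then describe the invariant cone (Section \ref{s:cone}) and give sufficient
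conditions for a periodic orbit (Section \ref{s:framework}).

\subsection{The vorticity equation and its symmetries}\label{s:vorticity}

On $\T^2$ we use the notation
\begin{gather*}
c_{mn}=\cos mx_1\cos nx_2,\qquad s_{mn}=\sin mx_1\sin nx_2,\qquad s=s_{11},\\
\Lambda=-\Delta,\qquad J(g,h)=\partial_2g\,\partial_1h-\partial_1g\,\partial_2h,
\qquad \ip gh=\frac1{2\pi^2}\int_{\T^2}g\bar h .
\end{gather*}
Thus $\|c_{10}\|^2=1$ and $\|c_{12}\|^2=\|s\|^2=\frac12$. For real $g$ the operator
$J(g,\cdot)$ is skew-symmetric, and $|J(g,h)|\le|\nabla g||\nabla h|$.

A planar flow with zero mean has velocity $(\partial_2\psi,-\partial_1\psi,0)$, where
$\Lambda\psi=\omega$. The curl of \eqref{e:NS} is then
$\partial_t\omega+J(\psi,\omega)=\nu\Delta\omega+4s$. Writing the physical vorticity
as $\nu\,\omega(x,\nu t)$ turns this into
\begin{equation}\label{e:vort}
\partial_t\omega+J(\Lambda^{-1}\omega,\omega)=\Delta\omega+4Rs,\qquad R=\nu^{-2}.
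\end{equation}

Let $X$ be the space of real $\omega\in L^2(\T^2)$ that satisfy the first line of
\eqref{e:sym}. It has an orthogonal basis consisting of the $c_{mn}$ with $m+n$ odd
and the $s_{mn}$ with $m,n\ge1$ and $m+n$ even. The last relation in \eqref{e:sym}
involves the isometry $(\rho\omega)(x_1,x_2)=-\omega(x_2+\pi,x_1)$ of $X$, for which
\begin{equation}\label{e:rho}
\rho c_{mn}=(-1)^{m+1}c_{nm},\qquad \rho s_{mn}=(-1)^{m+1}s_{nm},\qquad\rho^4=I .
\end{equation}
Each of the three symmetries composes $\omega$ with an isometry of $\T^2$ and
multiplies by the determinant of that isometry. Hence each commutes with $\Lambda$
and $J$, and each fixes $s$. So \eqref{e:vort} is a $\rho$-equivariant equation on
$X$.

\subsection{The rescaled system}\label{s:rescaled}

The eigenvalues of $\Lambda$ on $X$ are $1$, with eigenfunctions $c_{10}$ and
$c_{01}$; then $2$, with eigenfunction $s$; and then numbers $\lambda\ge5$. Let $V$
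be the orthogonal complement of $s$ in $X$, and let $\Pi$ be the orthogonal
projection onto $V$. For $v\in V$, let $v_\lambda$ be its component in the eigenspace
of $\lambda$. We write
\[
v=v_1+v_h,\qquad v_1=ac_{10}+bc_{01},\qquad z=z(v)=a-ib,
\]
and denote by $V_h$ the space of the high parts $v_h=\sum_{\lambda\ge5}v_\lambda$.
Then $|z|=\|v_1\|$, and $z(\rho v)=-iz(v)$ by \eqref{e:rho}. We also set
\[
\cT=J(s,\cdot),\qquad Q=I-2\Lambda^{-1},\qquad B(v)=J(\Lambda^{-1}v,v).
\]

For a constant $r\ge0$ we consider the following system on $\R\times V$:
\begin{equation}\label{e:system}
\left\{\begin{aligned}
A'&=2(R-A)-r^2\ip{B(v)}{s},\\
v'&=\Delta v-A\,\cT Qv-r\,\Pi B(v).
\end{aligned}\right.
\end{equation}
To a solution we associate
\[
\omega=2As+rv,\qquad\text{so that}\qquad\|\omega\|^2=2A^2+r^2\|v\|^2 .
\]
Since $J(\Lambda^{-1}\omega,\omega)=Ar\,\cT Qv+r^2B(v)$ and $\cT Qv\perp s$, this
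function solves \eqref{e:vort}. For $r>0$ the two formulations are equivalent. For
$r=0$ and $A\equiv R$, the second equation is the linearization
\[
v'=\cL v,\qquad \cL=\Delta-R\,\cT Q,
\]
of \eqref{e:vort} at the equilibrium $2Rs$.

\begin{lemma}\label{l:wp}
For all $(A(0),v(0),r)\in\R\times V\times[0,\infty)$, system \eqref{e:system} has a
unique mild solution in $C([0,\infty);\R\times V)$. It is smooth for $t>0$. It depends
continuously on $(A(0),v(0),r)$, uniformly on bounded time intervals. If these data
stay in a bounded set and $0<\tau_0<\tau_1$, then $A$ and $\|v\|$ are uniformly
bounded on $[0,\tau_1]$, and the values $v(t)$, $\tau_0\le t\le\tau_1$, lie in a fixed
compact subset of $V$.
\end{lemma}

The proof is in the Appendix. The differential identities below hold for $t>0$, and
their integrated forms extend to $t=0$ by continuity.

\subsection{Balance laws and the invariant cone}\label{s:cone}

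Pairing \eqref{e:vort} with $\Lambda^{-1}\omega$ and with $\omega$ gives
\begin{align}
\tfrac12\tfrac{d}{dt}\ip{\omega}{\Lambda^{-1}\omega}&=2RA-\|\omega\|^2,
\label{e:energy}\\
\tfrac12\tfrac{d}{dt}\|\omega\|^2&=4RA-\|\nabla\omega\|^2\le2R^2-\|\omega\|^2 .
\label{e:enstrophy}
\end{align}
The inequality uses $\|\nabla\omega\|^2\ge\|\omega\|^2+2A^2$. We define the quadratic
forms
\[
P=\sum_{\lambda\ge5}\frac{\lambda-2}{\lambda}\|v_\lambda\|^2,\qquad
D=\sum_{\lambda\ge5}(\lambda-2)\|v_\lambda\|^2,\qquad
H=-\ip{Qv}{v}=\|v_1\|^2-P .
\]
They satisfy $\frac35\|v_h\|^2\le P\le\|v_h\|^2$ and $D\ge5P$. Both $\cT Qv$ and
$B(v)$ are orthogonal to $Qv$. Pairing the equation for $v$ with $Qv$ therefore gives
$\frac12H'=D-|z|^2$, that is,
\begin{equation}\label{e:H}
\tfrac12H'+H=D-P\ge4P .
\end{equation}

We call a solution of \eqref{e:system} \emph{admissible} if $z(0)=1$ and $H(0)\ge0$.

\begin{lemma}\label{l:cone}
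An admissible solution has $H(t)>0$, and hence $P(t)<|z(t)|^2$, for all $t>0$. For
bounded data and bounded times, $|z(t)|$ has a uniform positive lower bound.
\end{lemma}

\begin{proof}
By \eqref{e:H}, $(e^{2t}H)'\ge8e^{2t}P$. Either $H(0)>0$ or $P(0)=1$, so $H(t)>0$ for
$t>0$. It follows that $\|v\|^2\le\frac83|z|^2$. Now pair the equation for $v$ with
$c_{10}$ and $c_{01}$, and move the derivatives onto these two functions. As $A$, $r$
and $\|v\|$ are bounded, we get $|z'|\le C\|v\|\le2C|z|$. Thus $|z(t)|\ge e^{-2Ct}$.
\end{proof}

Along an admissible solution we can therefore write $z=|z|e^{i\theta}$, with $\theta$
continuous and $\theta(0)=0$.

\subsection{Existence framework}\label{s:framework}

The next definition describes trajectories that close up in every respect that the
balance laws can detect.

\begin{definition}\label{d:return}
An admissible solution \emph{returns} at time $\tau>0$ if, with $\mu=|z(\tau)|$,
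\[
A(\tau)=A(0),\qquad\|v_\lambda(\tau)\|=\mu\|v_\lambda(0)\|\ \text{ for all }\lambda,
\qquad\text{and}\qquad\mu=1\ \text{ if }r>0 .
\]
\end{definition}

For $r=0$, the equation $A'=2(R-A)$ shows that a returning solution has $A\equiv R$.

\begin{theorem}\label{t:fixed}
Let $R>0$ and $0<\Theta_-\le\Theta_+$. Assume the following.
\begin{itemize}
\item[\textup{(H1)}] If an admissible solution returns at time $\tau$, then
$\Theta_-\le\theta(\tau)/\tau\le\Theta_+$.
\item[\textup{(H2)}] If an admissible solution with $r=0$ and $A\equiv R$ satisfies
$\rho v(\tau)=\mu v(0)$ for some $\tau,\mu>0$, then $\mu>1$.
\end{itemize}
Then \eqref{e:vort} has a smooth nonstationary solution in $X$ with
$\rho\omega(t+\tau)=\omega(t)$ for all $t\in\R$. Its minimal period is $4\tau$, and
$\Theta_-\le\pi/(2\tau)\le\Theta_+$.
\end{theorem}

\begin{proof}
Put $\tau_0=1/\Theta_+$ and $\tau_1=2/\Theta_-$. The set
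\[
K=[-2R,2R]\times[0,2R]\times\{w\in V_h:P(w)\le1\}\times[\tau_0,\tau_1]
\]
is closed, bounded and convex. Given $(A_0,r,w,\tau)\in K$, solve \eqref{e:system}
with $A(0)=A_0$ and $v(0)=c_{10}+w$. This solution is admissible. With
$\mu=|z(\tau)|$, define
\[
F(A_0,r,w,\tau)=\Bigl([A(\tau)],\ \ [r+\mu-1],\ \ \mu^{-1}\rho v_h(\tau),\ \
\bigl[\tau+\tfrac\pi2-\theta(\tau)\bigr]\Bigr).
\]
Here each bracket denotes the nearest point of the corresponding interval, as in the
usual proof of the Poincar\'e-Miranda theorem. By Lemmas \ref{l:wp} and \ref{l:cone},
$F$ is continuous and maps $K$ into a compact subset of $K$. By Schauder's theorem it
has a fixed point. We examine the corresponding solution in three steps.

\emph{Step 1: the solution returns at time $\tau$.} The third component of $F$ and
the definition of $\mu$ give $\|v_\lambda(\tau)\|=\mu\|v_\lambda(0)\|$ for all
$\lambda$. The second component gives $\mu\ge1$ if $r>0$, and $\mu\le1$ if $r<2R$.
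The first gives $|A(\tau)|\ge|A(0)|$. Hence $\|\omega(\tau)\|\ge\|\omega(0)\|$. For
$N(t)=\|\omega(t)\|^2-2R^2$, inequality \eqref{e:enstrophy} now yields
\[
N(0)\le N(\tau)\le e^{-2\tau}N(0).
\]
So $N(0)\le0$ and $N(\tau)\le0$. In particular $|A(\tau)|\le R$ and
$r\le\|\omega(0)\|<2R$. Therefore $A(\tau)=A(0)$ and $\mu\le1$, with $\mu=1$ if $r>0$.

\emph{Step 2: it makes a quarter turn.} If $\theta(\tau)<\pi/2$, the last component
of $F$ forces $\tau=\tau_1$, and then (H1) gives $\theta(\tau)\ge2$. If
$\theta(\tau)>\pi/2$, it forces $\tau=\tau_0$, and then (H1) gives
$\theta(\tau)\le1$. Both are contradictions, so $\theta(\tau)=\pi/2$. Thus
$z(\rho v(\tau))=-iz(\tau)=\mu$. Together with the third component of $F$, this gives
$\rho v(\tau)=\mu v(0)$.

\emph{Step 3: it is not the equilibrium.} If $r=0$, then $A\equiv R$, and (H2)
contradicts $\mu\le1$. Hence $r>0$, $\mu=1$ and $\rho\omega(\tau)=\omega(0)$. By
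equivariance and uniqueness, $\rho\omega(t+\tau)=\omega(t)$ for $t\ge0$. So $\omega$
extends to a smooth $4\tau$-periodic solution on $\R$. Over one such period, $z$ winds
exactly once around the origin. Therefore $\omega$ is nonstationary and $4\tau$ is its
minimal period. The bounds on $\pi/(2\tau)$ are those of (H1).
\end{proof}

\section{Estimates}\label{s:estimates}

We now verify the two hypotheses of Theorem \ref{t:fixed}. Section \ref{s:lowest}
derives an equation for $z$, Section \ref{s:rotation} averages it to obtain (H1), and
Section \ref{s:linear} proves (H2). We use the product formula
\begin{equation}\label{e:Tc}
\begin{aligned}
4\cT c_{mn}={}&(n-m)(c_{m-1,n-1}-c_{m+1,n+1})\\
&+(m+n)(c_{m+1,n-1}-c_{m-1,n+1}),
\end{aligned}
\end{equation}
in which the signs of the indices are immaterial. It follows directly from
$\cT=\sin x_1\cos x_2\,\partial_1-\cos x_1\sin x_2\,\partial_2$.

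\subsection{The equation for the lowest modes}\label{s:lowest}

\begin{lemma}\label{l:z}
Every solution of \eqref{e:system} satisfies $z'=(-1+\frac i2A)z+\zeta$, where
\begin{equation}\label{e:zeta}
|\zeta|\le|A|\sqrt{\frac{3P}{40}}+r\sqrt{\frac{P(D-5P)}{45}} .
\end{equation}
For an admissible solution this implies
\begin{equation}\label{e:zeta2}
|\zeta|^2\le\tfrac1{90}\|\omega\|^2(D-P).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\alpha c_{10}+\beta c_{01}$ with $\alpha^2+\beta^2=1$, so that
$|\nabla g|\le1$. By \eqref{e:Tc},
\[
\cT g=\tfrac12(\beta c_{10}-\alpha c_{01})+\tfrac12(\alpha c_{21}-\beta c_{12}).
\]
The operator $Q$ equals $-1$ on $v_1$ and $\frac35$ on $v_5$. Hence
\[
\ip{v'}{g}=-(\alpha a+\beta b)+\tfrac A2(\alpha b-\beta a)
+\tfrac{3A}{10}\ip{v_5}{\alpha c_{21}-\beta c_{12}}-r\ip{B(v)}{g}.
\]
The first two terms give $(-1+\frac i2A)z$ in the equation for $z=a-ib$. So $|\zeta|$
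is the maximum over $(\alpha,\beta)$ of the sum of the last two. Since
$\|v_5\|^2\le\frac53P$ and $\|\alpha c_{21}-\beta c_{12}\|^2=\frac12$, the third term
is at most $|A|\sqrt{3P/40}$.

For the fourth term, put $\chi=\Lambda^{-1}v_h$. By antisymmetry of $J$,
\[
B(v)=J(v_1,v_h-\chi)+J(\chi,v_h-5\chi).
\]
The first summand is orthogonal to $g$, because $J(v_1,g)$ is a multiple of $s$ and
$v_h-\chi\perp s$. Therefore
\[
|\ip{B(v)}{g}|=|\ip{v_h-5\chi}{J(\chi,g)}|\le\|v_h-5\chi\|\,\|\nabla\chi\| .
\]
We have $\|\nabla\chi\|^2=\sum_{\lambda\ge5}\lambda^{-1}\|v_\lambda\|^2\le P/3$. Also
$15(\lambda-5)\le\lambda(\lambda-2)$ for all real $\lambda$, so
\[
\|v_h-5\chi\|^2=\sum_{\lambda\ge5}\frac{(\lambda-5)^2}{\lambda^2}\|v_\lambda\|^2
\le\frac1{15}\sum_{\lambda\ge5}\frac{(\lambda-5)(\lambda-2)}{\lambda}\|v_\lambda\|^2
=\frac{D-5P}{15}.
\]
This proves \eqref{e:zeta}. By the Cauchy-Schwarz inequality and
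$\frac3{80}\le\frac4{90}$,
\[
|\zeta|^2\le(2A^2+2r^2P)\Bigl(\frac{3P}{80}+\frac{D-5P}{90}\Bigr)
\le(2A^2+2r^2P)\,\frac{D-P}{90}.
\]
An admissible solution has $2P\le|z|^2+\|v_h\|^2=\|v\|^2$, which gives
\eqref{e:zeta2}.
\end{proof}

\subsection{Bounds for the mean rotation}\label{s:rotation}

\begin{proposition}\label{p:H1}
Let $12\le R<45$. Then \textup{(H1)} holds with
\[
\Theta_-=\frac{45}{2R}-\frac R{90}>0,\qquad\Theta_+=\frac{4R}5 .
\]
\end{proposition}

\begin{proof}
Consider an admissible solution that returns at time $\tau$. If $r=0$, then
$A\equiv R$ and \eqref{e:zeta} gives $|\zeta|\le\frac3{10}R|z|$. So
$R/5\le\theta'\le4R/5$. This suffices, since $\Theta_-\le R/5$ for $R\ge12$.

Now let $r>0$, so that $\mu=1$. The quantities $|z|$, $H$ and
$\ip{\omega}{\Lambda^{-1}\omega}$ take the same values at times $0$ and $\tau$. In
particular $H>0$ on all of $[0,\tau]$. Let $M[\,\cdot\,]$ denote the mean over
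$[0,\tau]$, and put
\[
m=M[A],\qquad\delta=\frac{\theta(\tau)}{\tau}-\frac m2 .
\]
Averaging \eqref{e:energy} gives $M[\|\omega\|^2]=2Rm$. As
$2m^2\le M[\|\omega\|^2]$, it follows that $0\le m\le R$. Next we divide \eqref{e:H}
by $H$ and average. The term $H'/H$ has mean zero and $H\le|z|^2$, so
\[
M\Bigl[\frac{D-P}{|z|^2}\Bigr]\le M\Bigl[\frac{D-P}{H}\Bigr]=1 .
\]
Finally, dividing the equation of Lemma \ref{l:z} by $z$ and averaging gives
$M[\zeta/z]=1+i\delta$. By \eqref{e:zeta2} and the Cauchy-Schwarz inequality,
\[
1+\delta^2=\bigl|M[\zeta/z]\bigr|^2
\le\frac1{90}\,M[\|\omega\|^2]\;M\Bigl[\frac{D-P}{|z|^2}\Bigr]\le\frac{Rm}{45}.
\]
Consequently
\[
\frac{\theta(\tau)}\tau=\frac m2+\delta\ge\frac{45}{2R}(1+\delta^2)+\delta
\ge\frac{45}{2R}-\frac R{90},
\]
and $\theta(\tau)/\tau\le R/2+R/\sqrt{45}\le4R/5$.
\end{proof}

\subsection{Growth near the equilibrium}\label{s:linear}

In this section we work in the complexification of $V$, where $P$, $D$ and
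$H=\|v_1\|^2-P$ are Hermitian forms. By \eqref{e:rho}, the eigenspace of $\rho$ for
the eigenvalue $-i$ has the orthogonal basis
\[
e_{mn}=c_{mn}+ic_{nm},\qquad m\ge1\text{ odd},\quad n\ge0\text{ even}.
\]
For $j=(m,n)$ we write
\[
\lambda_j=m^2+n^2,\qquad d_j=\frac{\lambda_j}{\lambda_j-2},\qquad
W_j=\lambda_jd_j,\qquad\kappa_j=\|e_j\|^2 .
\]
So $\kappa_j=2$ if $n=0$, and $\kappa_j=1$ otherwise. The operator $S=4i\cT$ is
symmetric, and \eqref{e:Tc} gives
\begin{equation}\label{e:S}
\begin{aligned}
Se_{10}&=-2e_{10}+2e_{12},& Se_{12}&=e_{10}+3e_{12}-3e_{30}-e_{32},\\
Se_{30}&=-6e_{12}+6e_{14},& Se_{14}&=3e_{30}+5e_{32}-5e_{50}-3e_{52}.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:eigen}
Let $R\ge0.286^{-2}$. If $y$ is smooth, $\cL y=\sigma y$, $\rho y=-iy$ and $H(y)>0$,
then $\re\sigma>0$.
\end{lemma}

\begin{proof}
Suppose that $\re\sigma\le0$. Pairing $\cL y=\sigma y$ with $Qy$ and taking real parts
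gives
\[
(\re\sigma)H=D-\|y_1\|^2,\qquad\text{that is,}\qquad(1+\re\sigma)H=D-P\ge0 .
\]
Hence $D\le\|y_1\|^2$ and $-1\le\re\sigma\le0$.

Write $q=Qy=\sum q_je_j$, so that $y=\sum d_jq_je_j$. Since $H(y)>0$ we have
$q_{10}\ne0$, and we normalize $q_{10}=-2i$. Then $\|y_1\|^2=8$, and the bound on $D$
reads
\begin{equation}\label{e:D8}
\sum_{j\ne(1,0)}\kappa_jW_j|q_j|^2\le8 .
\end{equation}
With $\varepsilon=1/R$, the eigenvalue equation is
\begin{equation}\label{e:eig}
4\varepsilon(\sigma+\Lambda)y=iSq .
\end{equation}
We pair it with two functions.

The first is $e_{10}$. By \eqref{e:S} this gives
$q_{12}=8\varepsilon(\sigma+1)-4i$. Setting $Y=4\varepsilon\im\sigma$, we obtain
$\im q_{12}=2(Y-2)$. By \eqref{e:D8}, $|q_{12}|^2\le24/25$, and so
$\frac32\le Y\le\frac52$.

The second is the test function
\[
\varphi=18e_{12}-e_{30}+4e_{14}.
\]
By \eqref{e:S}, the coefficient of $e_{10}$ in $S\varphi$ is $18$. The other nonzero
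coefficients are listed below, together with $k_j=Yd_j\varphi_j-(S\varphi)_j$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
j&(1,2)&(3,0)&(3,2)&(1,4)&(5,0)&(5,2)\\\hline
\kappa_j&1&2&1&1&2&1\\
W_j&\frac{25}3&\frac{81}7&\frac{169}{11}&\frac{289}{15}&\frac{625}{23}&\frac{841}{27}\\
\varphi_j&18&-1&0&4&0&0\\
(S\varphi)_j&60&-42&2&-6&-20&-12\\
k_j&30(Y-2)&42-\frac97Y&-2&6+\frac{68}{15}Y&20&12
\end{array}
\]
The mode $e_{10}$ contributes $i\cdot2\cdot18\,q_{10}=72$ to $i\ip{q}{S\varphi}$.
Pairing \eqref{e:eig} with $\varphi$ and taking real parts therefore gives
\[
72=\sum_j\kappa_j\Bigl(4\varepsilon(\re\sigma+\lambda_j)\,d_j\varphi_j\re q_j
-k_j\im q_j\Bigr),
\]
where the sum runs over the six columns of the table. The term
$-k_{12}\im q_{12}=-60(Y-2)^2$ is nonpositive, and we discard it. We also have
$0<(\re\sigma+\lambda_j)d_j\le W_j$. The Cauchy-Schwarz inequality and \eqref{e:D8}
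then yield
\begin{equation}\label{e:648}
648=\frac{72^2}8\le16\varepsilon^2\sum_j\kappa_jW_j\varphi_j^2+G(Y),
\qquad G(Y)=\sum_{j\ne(1,2)}\frac{\kappa_jk_j^2}{W_j}.
\end{equation}

It remains to evaluate the right-hand side. As $\varepsilon\le0.286^2<0.0818$, its
first term is less than
\[
0.1071\Bigl(2700+\frac{162}7+\frac{4624}{15}\Bigr)<0.1071\cdot3032<325 .
\]
The second term is
\[
G(Y)=\frac{14}{81}\Bigl(42-\frac97Y\Bigr)^2+\frac{15}{289}\Bigl(6+\frac{68}{15}Y\Bigr)^2
+\Bigl(\frac{44}{169}+\frac{736}{25}+\frac{3888}{841}\Bigr).
\]
This function is convex, and
\[
G(\tfrac32)<277.6+8.6+34.4<321,\qquad G(\tfrac52)<260.1+15.6+34.4<321 .
\]
So the right-hand side of \eqref{e:648} is less than $646$, a contradiction.
\end{proof}

\begin{proposition}\label{p:H2}
Let $R\ge0.286^{-2}$. Then \textup{(H2)} holds.
\end{proposition}

\begin{proof}
Let $v$ be as in (H2). By equivariance and uniqueness, $\rho v(t+\tau)=\mu v(t)$ for
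$t\ge0$. Put $\gamma=\tau^{-1}\log\mu$ and $y(t)=e^{-\gamma t}v(t)$. Then
$\rho y(t+\tau)=y(t)$, so $y$ is smooth and $4\tau$-periodic. In its Fourier series
$y(t)=\sum_l y^{(l)}e^{il\pi t/(2\tau)}$, the coefficients satisfy
\[
\cL y^{(l)}=\Bigl(\gamma+\frac{il\pi}{2\tau}\Bigr)y^{(l)},\qquad
\rho y^{(l)}=(-i)^ly^{(l)} .
\]
By Parseval's identity, $\sum_lH(y^{(l)})$ is the mean of $H(y(t))$, which is positive
by Lemma \ref{l:cone}. So $H(y^{(l)})>0$ for some $l$. This $y^{(l)}$ has a nonzero
component in the span of $c_{10}$ and $c_{01}$, where $\rho^2=-I$. Hence $l$ is odd.
Since $y^{(-l)}$ is the complex conjugate of $y^{(l)}$, we may assume that
$l\equiv1\pmod4$. Lemma \ref{l:eigen} now gives $\gamma>0$, that is, $\mu>1$.
\end{proof}

\section{Application to Taylor-Green flow}\label{s:application}

We combine the estimates and return to the original variables.

\begin{proof}[Proof of Theorem \ref{t:main}]
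For $1/\sqrt{45}<\nu\le0.286$ we have $12<0.286^{-2}\le R<45$. By Propositions
\ref{p:H1} and \ref{p:H2}, Theorem \ref{t:fixed} applies. It gives a nonstationary
solution $\omega$ of \eqref{e:vort} with minimal period $4\tau$.

The physical vorticity $\nu\,\omega(x,\nu t)$ has frequency $\Omega=\nu\pi/(2\tau)$.
This lies in $[\nu\Theta_-,\nu\Theta_+]$, which is the stated interval. The symmetries
\eqref{e:sym} express that $\omega(t)\in X$ and $\rho\omega(t+\tau)=\omega(t)$.

Let $\psi=\nu\Lambda^{-1}\omega(\cdot,\nu t)$ and
$u=(\partial_2\psi,-\partial_1\psi,0)$. Then $\nabla\cdot u=0$. The planar field
\[
\Phi=f+\nu\Delta u-\partial_tu-(u\cdot\nabla)u
\]
has zero curl by the vorticity equation. It has zero spatial mean, because $f$ and $u$
do and $(u\cdot\nabla)u$ is a divergence. Hence $\Phi=\nabla p$ with
$p=\Delta^{-1}\nabla\cdot\Phi$, which is smooth and periodic in space and time. The
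pair $(u,p)$ solves \eqref{e:NS} on $\T^3$.
\end{proof}

\begin{remark}
Each end of the viscosity interval comes from one estimate. The condition
$\nu\le0.286$ enters only through Lemma \ref{l:eigen} and the harmless requirement
$R\ge12$. The condition $\nu>1/\sqrt{45}$ enters only through $\Theta_->0$. We do not
claim that either end is sharp.
\end{remark}

\section{Appendix}

We prove Lemma \ref{l:wp} by the standard argument for semilinear parabolic equations
(compare \cite[Chapter 3]{Henry}). Here $H^k$ denotes the Sobolev space on $\T^2$.

\begin{proof}[Proof of Lemma \ref{l:wp}]
For real $k\ge0$, multiplication is bounded from $H^{k+1}\times H^k$ to $H^{k-1/2}$.
Since $J(\Lambda^{-1}v,w)$ is the divergence of the product of $w$ with the velocity
of $v$, we obtain
\[
\|J(\Lambda^{-1}v,w)\|_{H^{k-3/2}}\le C_k\|v\|_{H^k}\|w\|_{H^k}.
\]
So, apart from $\Delta v$, the right-hand side of \eqref{e:system} is a continuous
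polynomial map of $(A,v,r)$ from $\R\times H^k\times\R$ to $\R\times H^{k-3/2}$.

On functions of zero mean, $e^{t\Delta}$ maps $H^{k-3/2}$ to $H^k$ with norm at most
$Ct^{-3/4}$, and to $H^{k+1/4}$ with norm at most $Ct^{-7/8}$. Both bounds are
integrable at $t=0$. By the first, with $k=0$, Duhamel's formula is a contraction on a
time interval that depends only on a bound for the data. This gives local existence,
uniqueness and continuous dependence. By the second, a bound for $(A,v,r)$ in
$\R\times L^2\times\R$ on $[0,\tau_1]$ gives a bound for $v$ in $H^{1/4}$ on
$[\tau_0,\tau_1]$. This yields the compactness statement. Repeating this gain of
regularity shows that the solution is smooth for $t>0$.

It remains to bound $A$ and $\|v\|$. By \eqref{e:enstrophy},
\[
2A(t)^2\le\|\omega(t)\|^2\le\max\bigl(\|\omega(0)\|^2,2R^2\bigr).
\]
Both $\cT v$ and $B(v)$ are orthogonal to $v$, and $|\nabla s|\le1$. Therefore
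\[
\tfrac12\tfrac{d}{dt}\|v\|^2=-\|\nabla v\|^2+2A\ip{\cT\Lambda^{-1}v}{v}
\le2|A|\,\|v\|^2 .
\]
By Gronwall's inequality, $\|v\|$ is bounded on bounded time intervals, uniformly for
bounded $(A(0),v(0),r)$. In particular the solution is global.
\end{proof}

\end{document}
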